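\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\an}{{\mathcal O}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}
\title{On the entire models of real analytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $C$-analytic subset of $\R^n$ becomes the real zero set of an entire function after an analytic diffeomorphism of $\R^n$ arbitrarily close to the identity. The set may be non-compact and may have arbitrary singularities, and no variables are added. The same holds for global semianalytic sets and for coherent sheaves of ideals with bounded multiplicities along hypersurfaces. The main tool is a real version of Bishop's proper mapping theorem in which the image acquires no unwanted real points.
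\end{abstract}
\maketitle

\section{Introduction}\label{s1}

A classical question in Real Geometry is how far the equations of a set can be improved by a change of coordinates. For compact smooth submanifolds of $\R^n$ one can reach polynomial equations. Akbulut--King \cite{ak} obtained them in $\R^{n+1}$, and Banecki \cite{ba} has recently obtained them in $\R^n$ itself. Isolated singularities can be treated by finite determinacy (Tougeron \cite{t}, Bochnak--Kucharz--Shiota \cite{bks}). For arbitrary singularities polynomials are too few. Whitney \cite{w2} found a surface germ in three variables that is not analytically equivalent to any algebraic germ, although by Mostowski \cite{m} every analytic germ is homeomorphic to an algebraic one.

The natural class to try next is that of entire functions. A set $X\subset\R^n$ is \emph{$C$-analytic} if it is the zero set of an analytic function on $\R^n$. Equivalently, it is the real part of a complex analytic subset of some neighborhood of $\R^n$ in $\C^n$ (Cartan \cite{c}, Whitney--Bruhat \cite{wb}). We say that $X$ is \emph{entire} if this neighborhood can be taken to be all of $\C^n$. Even a non-singular plane curve may fail to be entire (Example \ref{lacunary}).

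\begin{prob}\label{problem}
Is every $C$-analytic subset of $\R^n$ mapped onto an entire set by an analytic diffeomorphism of $\R^n$?
\end{prob}

Two partial answers follow from classical results. Approximation by entire functions (Carleman \cite{ca}, Whitney \cite{w1}) settles the case of non-singular complete intersections. The embedding theorem for Stein manifolds (Narasimhan \cite{n}, Bishop \cite{bi}) gives an entire model of any $X$ in a Euclidean space of higher dimension. A projection back to $\R^n$ is in general not proper, and it creates new singularities and new real points. As far as we know, Problem \ref{problem} had not been decided for non-isolated singularities, even for compact sets. We answer it affirmatively in all cases.

\subsection{Main results}
We assume $n\geq2$, since the case $n=1$ of Problem \ref{problem} is Weierstrass' product theorem. We fix an integer $\kappa\geq1$. The words \emph{close} and \emph{small}, applied to functions on a real Euclidean space, refer to the strong Whitney ${\mathcal C}^\kappa$ topology. We write $\E$ for the ring of entire functions on $\C^n$ that are real on $\R^n$.

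\subsubsection{Entire models of $C$-analytic sets}

\begin{thm}\label{sets}
Let $X\subset\R^n$ be a $C$-analytic set. There exist analytic diffeomorphisms $\varphi$ of $\R^n$, arbitrarily close to the identity, such that $\varphi^{-1}(X)=\{x\in\R^n:\ P(x)=0\}$ for some $P\in\E$.
\end{thm}

\subsubsection{Sheaves of ideals and inequalities}
The analytic structure can be carried along with the set. A coherent sheaf of ideals $\J\subset\an_{\R^n}$ is \emph{entire} if it is induced by a conjugation invariant coherent sheaf of ideals on $\C^n$. A non-zero $\J$ has \emph{bounded multiplicities} if there is an integer $m$ such that no stalk $\J_x$ is contained in the $m$th power of a principal prime ideal. This condition holds if the stalks of $\J$ are radical, and also if the zero set of $\J$ is compact.

\begin{thm}\label{ideals}
Let $\J_1,\ldots,\J_m$ be non-zero coherent sheaves of ideals on $\R^n$ with bounded multiplicities. There exist analytic diffeomorphisms $\varphi$ of $\R^n$, arbitrarily close to the identity, such that all the sheaves $\varphi^*\J_l$ are entire.
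\end{thm}

\begin{cor}\label{signs}
Let $f_1,\ldots,f_m\in\an(\R^n)$. There exist analytic diffeomorphisms $\varphi$ of $\R^n$, arbitrarily close to the identity, and $P_1,\ldots,P_m\in\E$ such that $f_l\circ\varphi$ and $P_l$ have the same sign at each point of $\R^n$. In particular, every global semianalytic subset of $\R^n$ is described by entire functions in suitable coordinates.
\end{cor}

Hilbert's 17th Problem for $\an(\R^n)$ (see \cite[Ch.4]{abf}) also reduces to entire functions, with no change in the number of variables or of squares.

\begin{cor}\label{h17}
Suppose that each $P\in\E$ that is non-negative on $\R^n$ is a sum of $p$ squares of meromorphic functions on $\R^n$. Then so is each non-negative $f\in\an(\R^n)$.
\end{cor}

\subsubsection{Analytic maps}
If denominators are allowed, one can improve the functions themselves and not only their zero sets.

\begin{thm}\label{maps}
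Let $f:\R^n\to\R^s$ be an analytic map that is a submersion outside an analytic set of dimension $\leq n-2$. There exist analytic diffeomorphisms $\varphi$ of $\R^n$, arbitrarily close to the identity, such that $f\circ\varphi=(A_1/B,\ldots,A_s/B)$ where $A_i,B\in\E$ and $B>0$ on $\R^n$.
\end{thm}

\subsubsection{Proper holomorphic maps without new real points}
All the previous statements rest on the following one.

\begin{thm}\label{proper}
Let $\Omega\subset\C^n$ be a connected invariant Stein neighborhood of $\R^n$ and let $G$ be an invariant holomorphic function on $\Omega$. Put $\Sigma:=\{G=0\}$ and assume that $Y:=\Sigma\cap\R^n$ has dimension $\leq n-2$. There exists an invariant holomorphic map $F:\Omega\to\C^n$ such that:
\begin{itemize}
\item[(i)] $F$ restricts to an analytic diffeomorphism of $\R^n$ onto an open set $U\subset\R^n$.
\item[(ii)] $F|_\Sigma:\Sigma\to\C^n$ is proper.
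\item[(iii)] $\Sigma\cap F^{-1}(U)=Y$.
\end{itemize}
\end{thm}

Bishop \cite{bi} proved that a Stein space of dimension $d$ admits a proper holomorphic map to $\C^{d+1}$. We follow his scheme, which first builds $d$ components and then the last one. There are two additional difficulties. The map has to remain an embedding on the non-compact set $\R^n$. Moreover, (iii) is not a matter of general position, because the non-real points of $\Sigma$ with real image are expected to form a set of dimension $n-2$. Extra real points are also the main obstacle in the algebraic problem \cite{ak,ba}. We move them out of $U$ by translating open and closed pieces of a finite covering in a real direction.

\subsection{Structure of the article}
Section \ref{s2} collects standard facts on coherent sheaves and approximation. In Section \ref{s3} we construct holomorphic functions on $\Omega$ that are small on all of $\R^n$. Theorem \ref{proper} is proved in Section \ref{s4}. The remaining results are deduced in Section \ref{s5}, which can be read right after Section \ref{s2} if one accepts Theorem \ref{proper}.

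\section{Preliminaries on analytic sheaves and entire functions}\label{s2}

We refer to \cite{gr,ho} for Stein manifolds and coherent sheaves, and to \cite{abf,c} for their real counterparts.

\subsection{General terminology}
A subset of $\C^n$, or a sheaf of ideals, is \emph{invariant} if it is preserved by complex conjugation. A holomorphic map $H$ is \emph{invariant} if it coincides with $H^\sigma(z):=\ol{H(\ol{z})}$. We write $\A(\Omega)$ for the ring of invariant holomorphic functions on an invariant open set $\Omega$, so $\E=\A(\C^n)$. Real zero sets are denoted by $\Z(\cdot)$.

By \cite{c}, $\R^n$ has a basis of connected invariant Stein neighborhoods in $\C^n$. Finitely many analytic functions and coherent sheaves of ideals on $\R^n$ extend invariantly to one of them. We also use that a map close enough to a diffeomorphism of $\R^n$ onto an open set $U$ is again a diffeomorphism onto $U$ \cite[Ch.2]{hi}.

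\subsection{Global equations}

\begin{lem}\label{equations}
{\rm (i)} Let $\I$ be an invariant coherent sheaf of ideals on an invariant Stein neighborhood $\Omega$ of $\R^n$. Then $\I$ has a section in $\A(\Omega)$ that is non-negative on $\R^n$ and has the same real zeros as $\I$.

{\rm (ii)} If $g\in\an(\R^n)$ is non-zero and $g\an_{\R^n}$ is entire, then $g=vP$ where $P\in\E$ and $v\in\an(\R^n)$ is strictly positive.
\end{lem}
\begin{proof}
(i) By Theorem A, countably many global sections $G_k$ generate $\I$. Replacing $G_k$ by $G_k+G_k^\sigma$ and $\sqrt{-1}(G_k-G_k^\sigma)$, we may assume they are invariant. Take $\sum_kc_kG_k^2$ with $c_k>0$ decreasing fast enough.

(ii) Let $\I$ be an invariant coherent extension of $g\an_{\R^n}$ to $\C^n$. Its divisorial part coincides with $\I$ along $\R^n$ and is generated by an entire function $P_0$. We have $P_0^\sigma=e^aP_0$ for an entire function $a$. The function $a+a^\sigma$ takes values in $2\pi\sqrt{-1}\,{\mathbb Z}$ and is real on $\R^n$, so it is zero. Thus $P:=\pm e^{a/2}P_0$ is invariant, and one of the two signs works.
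\end{proof}

\subsection{Divisorial parts}\label{div}
Every invertible sheaf on $\R^n$ is trivial. Hence each invariant effective divisor on a neighborhood of $\R^n$ has an equation in $\an(\R^n)$. In particular, a non-zero coherent sheaf of ideals factors as $\J=p\J'$, where $p\in\an(\R^n)$ and $\dim\Z(\J')\leq n-2$.

We call $q\in\an(\R^n)$ \emph{square-free} if its divisor is reduced near $\R^n$. In this case $\Z(q,\nabla q)$ is the real part of the singular locus of a reduced complex hypersurface, so it has dimension $\leq n-2$.

\begin{lem}\label{factor}
{\rm (i)} Let $p_1,\ldots,p_m\in\an(\R^n)$ generate non-zero sheaves with bounded multiplicities. There exist $q_1,\ldots,q_s\in\an(\R^n)$ with square-free product such that each $p_l$ is a unit times a monomial in the $q_i$.

{\rm (ii)} Each non-zero $f\in\an(\R^n)$ can be written as $f=a^2b$ with $b$ square-free. In addition, $\Z(a)=\Z(a')$ for some square-free $a'$.
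\end{lem}
\begin{proof}
(i) Extend the $p_l$ to an invariant neighborhood of $\R^n$ and consider the irreducible components of their divisors that meet $\R^n$. Group these components according to the $m$-tuple of their multiplicities. There are finitely many groups, and the union of each one is an invariant reduced divisor. Let the $q_i$ be their equations.

(ii) If $\sum m_kD_k$ is the divisor of an extension of $f$, let $a$ and $a'$ be equations of $\sum\lfloor m_k/2\rfloor D_k$ and $\sum_{m_k\geq2}D_k$.
\end{proof}

\subsection{Approximation by entire functions}
We need Whitney's theorem \cite[Lem.6]{w1} together with an estimate that its proof provides.

\begin{lem}\label{whitney}
Let $u$ be a smooth function on $\R^M$. There exist invariant entire functions $A$ arbitrarily close to $u$. If $u$ vanishes on $\{|x|\leq2r\}$, we may require in addition that $|A|$ be arbitrarily small on the complex ball $\{|z|\leq r\}$.
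\end{lem}
\begin{proof}
For $v$ smooth with compact support put
$$
W_\lambda v(z):=(\lambda/\pi)^{M/2}\int_{\R^M}v(t)\,e^{-\lambda\sum_i(z_i-t_i)^2}dt.
$$
This is an invariant entire function. As $\lambda\to\infty$ it tends to $v$ uniformly on $\R^M$, and the same holds for each derivative. If $|z|\leq s$ and $|t|\geq2s$, then
$$
\re\sum_i(z_i-t_i)^2=|\re z-t|^2-|\im z|^2\geq s^2.
$$
Thus $W_\lambda v\to0$ uniformly on $\{|z|\leq s\}$ if $v$ vanishes on $\{|x|\leq2s\}$.

Put $s_k:=2r+k$. Choose smooth functions $\chi_k$ with compact support such that $\chi_0=1$ on $\{|x|\leq s_2\}$ and, for $k\geq1$, $\chi_k=0$ on $\{|x|\leq s_k\}$ and $\chi_k=1$ on $\{s_{k+1}\leq|x|\leq s_{k+2}\}$. Define
$$
A_k:=W_{\lambda_k}\big(\chi_k\cdot(u-A_0-\cdots-A_{k-1})\big).
$$
The $k$th step multiplies the error by $1-\chi_k$ and adds a term that we can make as small as we wish. Each point has a neighborhood on which one $\chi_k$ equals $1$ and all but finitely many vanish. Consequently, if the $\lambda_k$ grow fast enough, $A:=\sum_kA_k$ converges on $\C^M$ and has the stated properties.
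\end{proof}

\subsection{Tougeron's implicit function theorem}
The following is a global form of \cite[III.3.2]{t}.

\begin{lem}\label{tougeron}
Let $\Psi:\R^n\times\R^m\to\R^s$ be analytic. Put $D(x):=\partial_y\Psi(x,0)$ and $\delta:=\det(DD^t)$. For each small enough analytic map $e:\R^n\to\R^s$ there is an analytic map $y:\R^n\to\R^m$ such that
$$
\Psi(x,y(x))=\Psi(x,0)+\delta(x)^2e(x).
$$
The map $y$ is arbitrarily small if $e$ is small enough.
\end{lem}
\begin{proof}
The matrix $R:=D^t\operatorname{adj}(DD^t)$ satisfies $DR=\delta I_s$. By Taylor's formula
$$
\Psi(x,\delta Rv)=\Psi(x,0)+\delta^2\cdot(v+Q(x,v)),
$$
where $Q$ is analytic and vanishes to second order along $v=0$. The map $(x,v)\mapsto(x,v+Q(x,v))$ is an analytic diffeomorphism between two neighborhoods of $\R^n\times\{0\}$. If $(x,w)\mapsto(x,\Theta(x,w))$ is its inverse, take $y(x):=\delta(x)R(x)\Theta(x,e(x))$.
\end{proof}

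\section{Holomorphic functions that are small on the real space}\label{s3}

In this section and the next one, $\Omega,G,\Sigma,Y$ are as in Theorem \ref{proper} and $d:=n-1$. A compact subset of $\Omega$ will be called \emph{$\Omega$-convex} if it is holomorphically convex in $\Omega$.

\subsection{Adapted coordinates}
Consider the convex set $T:=\{x\in\R^n:\ x_1>0,\ x_n<0\}$. The next lemma is the reason for the hypothesis $\dim Y\leq n-2$.

\begin{lem}\label{coord}
There exists an invariant entire map $\zeta=(\zeta_1,\ldots,\zeta_n)$ that restricts to a diffeomorphism of $\R^n$ onto $T$ and such that $\zeta_1(x)\to+\infty$ when $x\to\infty$ in $Y$.
\end{lem}
\begin{proof}
Pick a point outside $Y$. The radial projection of $Y$ from it has measure zero in the sphere, so some closed ray misses $Y$. Write $x=(x_1,x')$. After an affine change of coordinates this ray is $\{x_1\leq0,\ x'=0\}$. After a diffeomorphism $(x_1,x')\mapsto(x_1,s(x_1)x')$, with $s$ a large enough positive smooth function, we have
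$$
Y\subset\{x_1>0\}\cup\{|x'|>|x_1|\}.
$$
On this set $x_1+|x'|^2\to+\infty$ at infinity. Thus the smooth diffeomorphism
$$
\R^n\to T,\ x\mapsto\big(e^{x_1+|x'|^2},x_2,\ldots,x_{n-1},-e^{x_n}\big)
$$
has the desired behavior. It remains to approximate the composition of these three maps by Lemma \ref{whitney}.
\end{proof}

For a real ${\mathcal C}^1$ function $h$ on $\R^n$, and in particular for $h\in\A(\Omega)$, define
$$
\|h\|:=\sup_T\big(|h\circ\zeta^{-1}|+|\nabla(h\circ\zeta^{-1})|\big)\in[0,+\infty].
$$
Observe that $\|h_1h_2\|\leq\|h_1\|\,\|h_2\|$.

Fix a proper invariant holomorphic map $\iota:\Omega\to\C^M$ whose first $n$ components are the coordinates $z_1,\ldots,z_n$. To obtain one, add to these coordinates the functions $H+H^\sigma$ and $\sqrt{-1}(H-H^\sigma)$, where $H$ runs over the components of a proper embedding of $\Omega$. Put $\rho:=|\iota|$ and $K(r):=\{\rho\leq r\}$. The sets $K(r)$ are invariant and $\Omega$-convex, and they exhaust $\Omega$.

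\subsection{Cutting off and separating}

\begin{lem}\label{cutoff}
For each $r>0$ there is a constant $C_r$ with the following property. Given $H\in\A(\Omega)$ and $\veps>0$, there exists $H'\in\A(\Omega)$ such that $|H'-H|<\veps$ on $K(r)$ and
$$
\|H'\|\leq C_r\sup_{K(3r)\cap\R^n}(|H|+|\nabla H|)+\veps.
$$
\end{lem}
\begin{proof}
Fix a smooth function $\chi$ on $\R^n$, supported in $K(3r)$ and equal to $1$ near $K(2r)\cap\R^n$. As $\iota(\R^n)$ is a closed submanifold of $\R^M$, we have $(1-\chi)H=u\circ\iota$ for a smooth function $u$ on $\R^M$ that vanishes on $\{|x|\leq2r\}$. By Lemma \ref{whitney} there is an invariant entire function $A$ with $\|(A-u)\circ\iota\|<\veps$ and $|A\circ\iota|<\veps$ on $K(r)$. The function $H':=H-A\circ\iota$ satisfies $\|H'\|\leq\|\chi H\|+\veps$, as required.
\end{proof}

The convexity claim in the next proof is a form of a lemma of Smirnov--Chirka \cite{sc}.

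\begin{lem}\label{separate}
Let $S_0,S_1\subset\Omega$ be disjoint invariant compact sets such that $S:=S_0\cup S_1$ is $\Omega$-convex and $S_1\cap\R^n=\varnothing$. There exist disjoint open neighborhoods $O_i$ of $S_i$ and a sequence $H_m\in\A(\Omega)$ such that $\|H_m\|\to0$ and $H_m\to i$ uniformly on $O_i$ for $i=0,1$.
\end{lem}
\begin{proof}
Choose $r$ with $\rho<r$ on $S$ and put $L:=K(3r)\cap\R^n$. We claim: \emph{$S\cup L$ is $\Omega$-convex}.

Let $p\notin S\cup L$. If $p$ is real, it lies outside the $\Omega$-convex set $K(3r)\supset S\cup L$. Otherwise take $a\in\an(\Omega)$ with $a(p)=1$ and $|a|<1$ on $S$, and an affine function $\ell$ with $\ell(p)=\sqrt{-1}$ and $\ell(\ol{p})=0$. For $k$ large the invariant function $H:=\ell a^k+(\ell a^k)^\sigma$ satisfies $H(p)=\sqrt{-1}$ and $|H|\leq\frac12$ on $S$. Hence $H(S\cup L)$ lies in the union of the disc $\{|w|\leq\frac12\}$ and a real segment. This union is polynomially convex and misses $H(p)$, which proves the claim.

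By the Oka--Weil theorem, the function that equals $0$ near $S_0\cup L$ and $1$ near $S_1$ is a uniform limit of functions of $\an(\Omega)$ on a fixed neighborhood of $S\cup L$. Averaging with $\sigma$, we may take them invariant. They tend to $0$ on $L$ together with their derivatives, so we finish by Lemma \ref{cutoff}.
\end{proof}

Recall that an $\Omega$-convex set remains so after adding finitely many points. Thus Lemma \ref{separate} applies whenever $S_0$ is invariant and $\Omega$-convex and $S_1$ is a finite invariant set of non-real points outside $S_0$.

\section{Proper holomorphic maps without new real points}\label{s4}

\subsection{The first $d$ components}
We first obtain a version of Bishop's almost proper maps with control on $\R^n$. The coefficients are chosen by a volume count, in the spirit of quantitative transversality \cite{d}.

\begin{prop}\label{almost}
There exist an invariant holomorphic map $\pi=(F_1,\ldots,F_d):\Omega\to\C^d$ and an increasing sequence $r_j\to\infty$ such that:
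\begin{itemize}
\item[(i)] On $\R^n$ we have $F_1=\lambda(\zeta_1)+\eta_1$ and $F_i=\zeta_i+\eta_i$ for $2\leq i\leq d$, where $\sum_i\|\eta_i\|\leq\frac14$ and $\lambda$ is analytic on $(0,+\infty)$ with $\lambda(t)\geq t$ and $\lambda'(t)\geq1$.
\item[(ii)] $|\pi|>j$ on $\Sigma\cap\{\rho=r_j\}$ and on $Y\cap\{\rho\geq r_j\}$ for each $j\geq1$.
\end{itemize}
\end{prop}
\begin{proof}
We start with $\pi_0:=(\zeta_1,\ldots,\zeta_d)$ and $r_0:=1$. Assuming that $\pi_{j-1}$ and $r_{j-1}$ are given, we construct $\pi_j$ and $r_j$.

\noindent{\bf Step 1.} \emph{A family of perturbations.} Choose $c_j>0$ such that $f:=\zeta_1/c_j$ satisfies $|f|\leq\frac12$ on $K(r_{j-1})$. By Lemma \ref{coord} there is $r_j>r_{j-1}+1$ such that
\begin{equation}\label{far}
\zeta_1>\max\{2c_j,j+1\}\quad\text{on }Y\cap\{\rho\geq r_j\}.
\end{equation}
Put $E:=\Sigma\cap\{\rho=r_j\}$. The compact set $E\cap\{|f|\leq2\}$ misses $\R^n\cup K(r_{j-1})$. Apply Lemma \ref{separate} to $S_0=K(r_{j-1})$ and $S_1=\{p,\ol{p}\}$ for each of its points $p$. By compactness we get $h_1,\ldots,h_s\in\A(\Omega)$ with $\|h_k\|\leq\frac12$ and $|h_k|\leq\frac12$ on $K(r_{j-1})$, such that
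$$
\mu:=\max\{|f|,\nu\}\geq2\quad\text{on $E$,}\qquad\text{where }\nu:=\max_k|h_k|.
$$

The compact set $E':=E\cap\{\nu\geq\frac32\}$ has no real points. Lemma \ref{cutoff}, applied to the coordinate functions, gives $w_1,\ldots,w_n\in\A(\Omega)$ with $\|w_l\|<+\infty$ and a constant $c>0$ such that $\max_l|\im w_l|\geq c$ on $E'$. Put $w_0:=1$. For an integer $N\geq1$ and vectors $\xi_{kl}\in[-1,1]^d$ consider the invariant map
\begin{equation}\label{Phi}
\Phi:=\pi_{j-1}+(f^N,0,\ldots,0)+\sum_{k=1}^s\sum_{l=0}^n\xi_{kl}\,w_lh_k^N.
\end{equation}
As $N\to\infty$, the last two terms tend to $0$ on $K(r_{j-1})$, and the components of the double sum tend to $0$ for $\|\cdot\|$. Both limits are uniform in $\xi$.

\noindent{\bf Step 2.} We claim: \emph{for each large $N$ there exists $\xi$ such that $|\Phi|>j$ on $E$}.

The constants below do not depend on $N$ or $\xi$. As $\rho^2$ is strictly plurisubharmonic, the compact real analytic set $E$ contains no open subset of $\Sigma$, so $\dim_\R E\leq2d-1$. By the uniformization theorem \cite[Thm.0.1]{bm}, $E$ is the image of a compact analytic manifold of dimension $\leq2d-1$ under an analytic map. Put $\delta:=N^{-2d-1}$. There is therefore a set $E_\delta\subset E$ with at most $C_0\delta^{1-2d}$ points such that each point of $E$ is within distance $\delta$ of $E_\delta$.

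Let $p\in E_\delta$ and $|z-p|\leq\delta$. The function $\mu$ is Lipschitz near $E$ and $N\delta\to0$, so $\mu(z)^N\leq2\mu(p)^N$ for large $N$. Differentiating \eqref{Phi} we obtain
\begin{equation}\label{lip}
|\Phi(z)-\Phi(p)|\leq C_1N\delta\,\mu(p)^N.
\end{equation}
Put $\tau:=2C_1N\delta$ and say that $\xi$ is \emph{bad at $p$} if $|\Phi(p)|\leq\tau\mu(p)^N$. The double sum in \eqref{Phi} is bounded on $E$ by $C_2\nu^N$ for some $C_2\geq1$. We distinguish two cases.

Suppose $C_2\nu(p)^N\leq\frac14\mu(p)^N$. Then $\mu(p)=|f(p)|$. For large $N$ we have $|\pi_{j-1}|\leq\frac142^N$ on $E$, so $|\Phi(p)|\geq\frac12\mu(p)^N$ and no $\xi$ is bad at $p$.

Suppose $C_2\nu(p)^N>\frac14\mu(p)^N$. For large $N$ this forces $p\in E'$. Choose $k,l$ with $|h_k(p)|=\nu(p)$ and $|\im w_l(p)|\geq c$. The real linear map
$$
\R^d\times\R^d\to\C^d,\ (\xi_{k0},\xi_{kl})\mapsto(\xi_{k0}+\xi_{kl}w_l(p))\,h_k(p)^N
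$$
multiplies volumes by at least $c^d\nu(p)^{2dN}$. By Fubini's theorem, the set of those $\xi$ that are bad at $p$ has volume at most $C_3\tau^{2d}$.

Consequently the set of those $\xi$ that are bad at some point of $E_\delta$ has volume at most
$$
C_0\delta^{1-2d}\cdot C_3\tau^{2d}=C_4N^{2d}\delta=C_4/N.
$$
For large $N$ we can pick $\xi$ outside this set. By \eqref{lip} we then have $|\Phi|\geq\frac{\tau}{2}2^N=C_1N^{-2d}2^N$ on $E$, and the claim follows.

\noindent{\bf Step 3.} \emph{Passage to the limit.} Define $\pi_j:=\Phi$ for a large exponent $N=N_j$ and such a $\xi$. We take the $N_j$ so large that the corrections are summable uniformly on compact sets, the finitely many strict inequalities obtained before each step survive in the limit, and the norms of all the components of the double sums add up to at most $\frac14$. Then $\pi:=\lim_j\pi_j$ satisfies (i) with $\lambda(t):=t+\sum_j(t/c_j)^{N_j}$, and also the first half of (ii). The second half follows from \eqref{far}, because $F_1\geq\zeta_1-\frac14$ on $\R^n$.
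\end{proof}

\subsection{Admissible functions and low points}
We fix $\pi$ and the $r_j$ as above. A function $u\in\A(\Omega)$ is \emph{admissible} if $\|u-\zeta_n\|\leq\frac14$.

\begin{lem}\label{embedding}
If $u$ is admissible, $F:=(\pi,u)$ restricts to an analytic diffeomorphism of $\R^n$ onto an open subset of $\R^d\times(-\infty,1)$.
\end{lem}
\begin{proof}
On $T$ we have $F\circ\zeta^{-1}(x)=(\lambda(x_1),x_2,\ldots,x_n)+\eta(x)$, where the differential of $\eta$ has norm $\leq\frac12$. As $\lambda'\geq1$, the Jacobian matrix $J$ of this map satisfies $\langle Jv,v\rangle\geq\frac12|v|^2$. The map is thus a local diffeomorphism, and it is injective because $T$ is convex. Finally, $u\leq\zeta_n+\frac14<1$ on $\R^n$.
\end{proof}

Let $\Gamma:=\Sigma\cap\pi^{-1}(\R^d)$ and note that $\Gamma\cap\R^n=Y$. We say that $z$ is a \emph{low point of $u$} if $z\in\Gamma\setminus Y$ and $u(z)\in(-\infty,1]$. If an admissible $u$ has no low points, then $(\pi,u)$ satisfies conditions (i) and (iii) of Theorem \ref{proper}.

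\begin{lem}\label{low}
Let $u$ be admissible and let $\Gamma_0\subset\Gamma$ be compact.
\begin{itemize}
\item[(i)] The low points of $u$ in $\Gamma_0$ form a compact set.
\item[(ii)] If there are none, there exists $c>0$ such that $u+H$ has no low points in $\Gamma_0$ whenever $|\im H(z)|\leq c|\im z|$ and $\re H(z)\geq-c$ for all $z\in\Gamma_0$.
\end{itemize}
\end{lem}
\begin{proof}
By Lemma \ref{embedding} the map $F=(\pi,u)$ is bi-Lipschitz on a small complex ball centered at any point of $Y$. For $z\in\Gamma$ in this ball,
$$
|\im u(z)|=\tfrac12|F(z)-F(\ol{z})|\geq c'|\im z|
$$
with $c'>0$. Thus the low points do not accumulate at $Y$, which gives (i). If there are none in $\Gamma_0$, this inequality and compactness provide $c>0$ such that each $z\in\Gamma_0$ satisfies $|\im u(z)|\geq2c|\im z|$ or $\re u(z)\geq1+2c$. This gives (ii).
\end{proof}

We shall use the following remark. Let $O\subset\Omega$ be open and let $S\subset O$ be compact. If $H\in\A(\Omega)$ differs on $O$ by at most $\veps$ from a locally constant real function, then
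\begin{equation}\label{cauchy}
|\im H(z)|\leq C\veps|\im z|\quad\text{for }z\in S,
\end{equation}
where $C$ depends only on $S$ and $O$. Near the real points of $S$ this follows from Cauchy's estimates and the equality $2|\im H(z)|=|H(z)-H(\ol{z})|$. On the rest of $S$ the function $|\im z|$ is bounded below. In particular, Lemma \ref{low}(ii) applies to each $H\in\A(\Omega)$ that is uniformly small enough on a fixed neighborhood of $\Gamma_0$.

\subsection{Removal of low points}
Consider the compact sets $K_j:=\{\rho\leq r_j,\ |\pi|\leq j\}$.

\begin{lem}\label{lift}
Let $u$ be admissible, $j\geq1$ and $\veps>0$. There exists $H\in\A(\Omega)$ with $\|H\|<\veps$ such that $u+H$ has no low points in $K_j$. If $t>0$ and $|\pi|>t$ at all the low points of $u$ in $K_j$, we may require in addition that $|H|<\veps$ on $\{\rho\leq r_j,\ |\pi|\leq t/2\}$.
\end{lem}
\begin{proof}
Let $\Gamma_0:=\Gamma\cap K_j$ and let $Z$ be the compact set of low points of $u$ in $\Gamma_0$. Fix $\Lambda>0$ such that $\re u+\Lambda>2$ on $\Gamma_0$.

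\noindent{\bf Step 1.} \emph{Splitting the fibers.} Let $b\in\pi(Z)\subset\R^d$. The set $\Gamma_0\cap\pi^{-1}(b)=\Sigma\cap\pi^{-1}(b)\cap K(r_j)$ misses $\{\rho=r_j\}$ by Proposition \ref{almost}(ii). It is therefore a compact complex analytic subset of $\Omega$, so it is finite. It is also invariant. Apply Lemma \ref{separate} with $S_0$ its set of real points and $S_1$ its set of non-real points. We obtain open sets $O^b_0,O^b_1$ and functions $H_{b,m}$.

By compactness there is a closed ball $V_b\subset\R^d$ centered at $b$ such that
$$
\Gamma_0\cap\pi^{-1}(V_b)\subset O^b_0\cup O^b_1\quad\text{and}\quad Z\cap\pi^{-1}(V_b)\subset O^b_1.
$$
Under the additional hypothesis we take $V_b\subset\{|x|>t\}$. Choose finitely many points $b$ and smooth functions $\theta_b\geq0$ supported in $V_b$ such that $\sum_b\theta_b>1$ on $\pi(Z)$.

\noindent{\bf Step 2.} \emph{A non-holomorphic solution.} As $\pi$ is real on $\Gamma_0\cup\R^n$, we can define on this set
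$$
H^*_m:=\Lambda\sum_b(\theta_b\circ\pi)H_{b,m}.
$$
When $m\to\infty$ the following holds:
\begin{itemize}
\item $H^*_m\to0$ in the ${\mathcal C}^1$ norm on each compact subset of $\R^n$.
\item $H^*_m$ converges uniformly on $\Gamma_0$ to a continuous real function $\chi\geq0$, and $\chi>\Lambda$ on $Z$.
\item $|\im H^*_m(z)|\leq\veps_m|\im z|$ on $\Gamma_0$ with $\veps_m\to0$, by \eqref{cauchy}.
\end{itemize}
The compact set $\Gamma_1:=\Gamma_0\cap\{\chi\leq\Lambda\}$ contains no low points of $u$. Let $c<1$ be a constant for $\Gamma_1$ as in Lemma \ref{low}(ii). If a function $H$ satisfies
\begin{equation}\label{good}
|H-\chi|\leq c\quad\text{and}\quad|\im H(z)|\leq c|\im z|\quad\text{on }\Gamma_0,
\end{equation}
then $u+H$ has no low points in $\Gamma_0$. Indeed, it has none in $\Gamma_1$ by the choice of $c$, and $\re(u+H)>1$ on $\Gamma_0\setminus\Gamma_1$.

Put $r:=r_j+1$. Fix $m$ so large that $H^*_m$ satisfies \eqref{good} with $c/3$ in place of $c$, and that its ${\mathcal C}^1$ norm on $K(3r)\cap\R^n$ is smaller than $\veps/(4C_r)$.

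\noindent{\bf Step 3.} \emph{A holomorphic solution.} By Lemma \ref{whitney} approximate each $\theta_b$ by an invariant entire function $A_b$ on $\C^d$. Under the additional hypothesis we take $A_b$ small on the complex ball of radius $t/2$. Put
$$
H^{**}:=\Lambda\sum_b(A_b\circ\pi)H_{b,m}\in\A(\Omega).
$$
On $\Gamma_0$ the difference $H^{**}-H^*_m$ is a combination of the fixed invariant functions $H_{b,m}$ with arbitrarily small \emph{real} coefficients. By \eqref{cauchy} we can thus achieve \eqref{good} for $H^{**}$ with $2c/3$ in place of $c$. We can also keep the ${\mathcal C}^1$ norm of $H^{**}$ on $K(3r)\cap\R^n$ below $\veps/(2C_r)$ and, in the additional case, get $|H^{**}|<\veps/2$ on $\{\rho\leq r_j,\ |\pi|\leq t/2\}$.

Finally, Lemma \ref{cutoff} gives $H\in\A(\Omega)$ with $\|H\|<\veps$ and $H-H^{**}$ arbitrarily small on $K(r)$, which is a neighborhood of $\Gamma_0$. By \eqref{cauchy} we may assume that $H$ satisfies \eqref{good}, as required.
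\end{proof}

\subsection{The last component}

\begin{proof}[Proof of Theorem \ref{proper}]
Put
$$
K'_j:=\{\rho\leq r_j,\ |\pi|\leq j/2\}\quad\text{and}\quad L_j:=\Sigma\cap\{r_j\leq\rho\leq r_{j+1},\ |\pi|\leq j\}.
$$
The sets $K'_j$ exhaust $\Omega$, and each one lies in the interior of the next. By Proposition \ref{almost}(ii), $L_j$ misses $K_j\cup\R^n$.

We claim: \emph{$K_j\cup L_j$ is $\Omega$-convex}. If $p\notin K_j\cup\Sigma$, choose $a\in\an(\Omega)$ with $a(p)=1$ and $|a|<1$ on $K_j$. For $k$ large, $Ga^k$ separates $p$ from $K_j\cup L_j$. Thus the hull of $K_j\cup L_j$ is contained in $K_j\cup\Sigma$. It is also contained in $\{\rho\leq r_{j+1},\ |\pi|\leq j\}$, and the intersection of these two sets is $K_j\cup L_j$.

We now construct functions $u_j\in\A(\Omega)$ with $\|u_j-\zeta_n\|<\frac14$ and no low points in $K_j$. Lemma \ref{lift} applied to $\zeta_n$ provides $u_1$. Suppose $u_j$ is given. By the claim, Lemma \ref{separate} applies to $S_0=K_j$ and $S_1=L_j$. Put $u':=u_j+\Lambda H_m$, where first the constant $\Lambda>0$ and then $m$ are taken large. We have $\|u'-\zeta_n\|<\frac14$ and $\re u'>j+1$ on $L_j$, and $u'-u_j$ is as small as we wish on a fixed neighborhood of $K_j$.

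By Lemma \ref{low}(ii), $u'$ has no low points in $K_j$, and it clearly has none in $L_j$. Hence its low points in $K_{j+1}$ satisfy $|\pi|>j$. Apply Lemma \ref{lift} to $u'$ and $K_{j+1}$ with $t=j$. We obtain $u_{j+1}$ with $\|u_{j+1}-\zeta_n\|<\frac14$ and no low points in $K_{j+1}$, such that
$$
|u_{j+1}-u_j|<\veps_j\ \text{ on }K'_j\qquad\text{and}\qquad\re u_{j+1}>j\ \text{ on }L_j\cap\{|\pi|\leq j/2\}.
$$
Here $\veps_j>0$ may be chosen freely once $u_j$ is known.

Take the $\veps_j$ decreasing fast enough. Then $u_j$ converges uniformly on compact sets to an admissible function $u$. As $L_j\cap\{|\pi|\leq j/2\}\subset K'_{j+1}$, we still have $\re u>j$ on this set. As $K'_j$ is a neighborhood of $\Gamma\cap K'_{j-1}$, Lemma \ref{low}(ii) applied to $u_j$ shows that $u$ has no low points in $K'_{j-1}$. This holds for all $j\geq2$, so $u$ has no low points.

The map $F:=(\pi,u)$ therefore satisfies (i) and (iii). In addition $|F|>j/2$ on $\Sigma\cap\{r_j\leq\rho\leq r_{j+1}\}$ for each $j$, so $F|_\Sigma$ is proper, as required.
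\end{proof}

\section{Construction of entire models}\label{s5}

\subsection{Zero sets of codimension at least two}

\begin{prop}\label{thin}
Let $g\in\an(\R^n)$ be such that $\dim\Z(g)\leq n-2$. Let $\J_1,\ldots,\J_m$ be coherent sheaves of ideals on $\R^n$ that contain $g$, and let $h:\R^n\to\R^s$ be an analytic map. There exist analytic diffeomorphisms $\varphi$ of $\R^n$, arbitrarily close to the identity, such that:
\begin{itemize}
\item[(i)] Each $\varphi^*\J_l$ is entire.
\item[(ii)] There are arbitrarily small analytic maps $e:\R^n\to\R^s$ such that
$$
h\circ\varphi+(g\circ\varphi)\,e=A/B,
$$
where $A\in\E^s$, $B\in\E$ and $B>0$ on $\R^n$.
\end{itemize}
\end{prop}
\begin{proof}
We may assume $\J_1=g\an_{\R^n}$. Extend $g$, $h$ and the $\J_l$ to a connected invariant Stein neighborhood $\Omega$ of $\R^n$, keeping the same letters. Let $F$ and $U$ be given by Theorem \ref{proper} for $G=g$. Endow $\Sigma$ with the possibly non-reduced structure $\an_\Omega/g\an_\Omega$. The map $F|_\Sigma$ is proper and $\Sigma$ is Stein, so $F|_\Sigma$ is finite. By the finite mapping theorem \cite[Ch.3]{gr} the sheaves $(F|_\Sigma)_*(\an_\Omega/\J_l)$ are coherent. Hence the kernel $\I_l$ of
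$$
\alpha_l:\an_{\C^n}\to(F|_\Sigma)_*(\an_\Omega/\J_l)
$$
is an invariant coherent sheaf of ideals on $\C^n$.

Let $x\in\R^n$. By (i) and (iii) of Theorem \ref{proper}, the fiber of $F|_\Sigma$ over $F(x)$ is $\{x\}\cap\Sigma$, and $F$ is a local biholomorphism at $x$. Consequently, the stalk of $\alpha_l$ at $F(x)$ is identified by means of $F$ with the quotient map $\an_{\Omega,x}\to\an_{\Omega,x}/\J_{l,x}$. We deduce that $F^*\I_l=\J_l$ along $\R^n$ and that $\alpha_1$ is surjective at the points of $U$.

The annihilator of $\operatorname{coker}(\alpha_1)$ is thus an invariant coherent sheaf of ideals with no zeros in $U$. By Lemma \ref{equations}(i) it has a section $B_0\in\E$ that is strictly positive on $U$. The components of $(B_0\circ F)h$ define sections of the image of $\alpha_1$. By Theorem B they lift to entire functions, which we may take invariant. This gives $A_0\in\E^s$ such that
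\begin{equation}\label{congr}
(B_0\circ F)\,h-A_0\circ F\in g\,\an(\R^n)^s.
\end{equation}

By Lemma \ref{whitney} choose an invariant entire map $\psi$ close to $F|_{\R^n}$. It restricts to a diffeomorphism of $\R^n$ onto $U$. Then $\varphi:=(F|_{\R^n})^{-1}\circ\psi$ is an analytic diffeomorphism of $\R^n$, as close to the identity as we wish, and $F\circ\varphi=\psi$. Therefore $\varphi^*\J_l=\psi^*\I_l$ along $\R^n$, which proves (i).

By Lemma \ref{equations}(ii) we have $g\circ\varphi=vP$ with $P\in\E$ and $v>0$. Put $B:=B_0\circ\psi$. By \eqref{congr},
$$
B\cdot(h\circ\varphi)=A_0\circ\psi+Pw
$$
for some $w\in\an(\R^n)^s$. Take $W\in\E^s$ close to $w$. Then $A:=A_0\circ\psi+PW$ and $e:=(W-w)/(vB)$ satisfy (ii).
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{maps}]
Let $J$ be the Jacobian matrix of $f$ and let $\delta_0:=\det(JJ^t)$, so $\dim\Z(\delta_0)\leq n-2$. Apply Proposition \ref{thin} to $g:=\delta_0^2$ and $h:=f$, and call $\varphi_0$ the resulting diffeomorphism. For $\Psi(x,y):=f(\varphi_0(x)+y)$, the function $\delta$ of Lemma \ref{tougeron} is $\delta_0\circ\varphi_0$. Taking $e$ small enough in Proposition \ref{thin}(ii), we find a small analytic map $y$ with $f\circ(\varphi_0+y)=A/B$. We put $\varphi:=\varphi_0+y$.
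\end{proof}

\begin{proof}[Proof of Theorem \ref{ideals}]
Write $\J_l=p_l\J'_l$ as in \ref{div}. The $p_l$ have bounded multiplicities. Let $q_1,\ldots,q_s$ be given by Lemma \ref{factor}(i) and put $q:=q_1\cdots q_s$. A product of entire sheaves is entire, so it is enough to treat simultaneously the $\J'_l$ and the $q_i\an_{\R^n}$.

By Lemma \ref{equations}(i) choose global sections $g_l$ of $\J'_l$ with $\Z(g_l)=\Z(\J'_l)$, and put $g_0:=(g_1\cdots g_m)^2$. Consider the matrix $D_0$ with $s$ rows and $n+s$ columns whose $i$th row is $(g_0\nabla q_i,\ q_i{\tt e}_i)$, where ${\tt e}_i$ is the $i$th vector of the standard basis of $\R^s$. Outside $\Z(g_0)\cup\Z(q,\nabla q)$ at most one $q_i$ vanishes, and for that index $g_0\nabla q_i\neq0$. Hence $D_0$ has rank $s$ there, and the zero set of $\delta_0:=\det(D_0D_0^t)$ has dimension $\leq n-2$.

Apply Proposition \ref{thin} to $g:=g_0\delta_0^2$, the sheaves $\J'_l$ and $h:=(q_1,\ldots,q_s)$. Call $\varphi_0$ the resulting diffeomorphism and define
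$$
\Psi(x,y,t):=\Big((1+t_i)\,q_i\big(\varphi_0(x)+g_0(\varphi_0(x))\,y\big)\Big)_{1\leq i\leq s},\qquad(y,t)\in\R^n\times\R^s.
$$
Its differential with respect to $(y,t)$ at the origin is $D_0\circ\varphi_0$. By Proposition \ref{thin}(ii) and Lemma \ref{tougeron}, applied with $(g_0\circ\varphi_0)e$ in place of $e$, there exist arbitrarily small analytic maps $y$ and $t$ such that
$$
(1+t_i)\,(q_i\circ\varphi)=A_i/B,\qquad\text{where }\varphi:=\varphi_0+(g_0\circ\varphi_0)\,y.
$$
Thus $\varphi$ is a diffeomorphism close to the identity, and $q_i\circ\varphi$ generates the same sheaf as $A_i\in\E$.

It remains to check: \emph{$\varphi^*\J'_l=\varphi_0^*\J'_l$}. The bijections $\varphi$ and $\varphi_0$ agree on $\varphi_0^{-1}(\Z(\J'_l))$, so the two sheaves have the same zero set. Let $x$ be a point of this set and let $a\in\J'_{l,\varphi(x)}$. The germ $a\circ\varphi-a\circ\varphi_0$ is a multiple of $g_0\circ\varphi_0$, so it belongs to $(\varphi_0^*\J'_l)_x^2$. By Nakayama's Lemma the two stalks at $x$ coincide, as required.
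\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}]
We may assume $X\neq\R^n$. By Lemma \ref{factor}(ii), applied to the square of an equation of $X$, we have $X=\Z(q)$ with $q$ square-free. Now apply Theorem \ref{ideals} to $q\an_{\R^n}$, and then Lemma \ref{equations}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{signs}]
We may assume that no $f_l$ is zero. Write $f_l=a_l^2b_l$ and choose $a'_l$ as in Lemma \ref{factor}(ii). The function $(a'_l)^2b_l$ has bounded multiplicities and the same sign as $f_l$ at each point. Apply Theorem \ref{ideals} and Lemma \ref{equations}(ii) to these functions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{h17}]
Let $f\neq0$ be non-negative and write $f=a^2b$ with $b$ square-free. By continuity $b\geq0$. By Theorem \ref{ideals} and Lemma \ref{equations}(ii) we have $b\circ\varphi=vP$, where $\varphi$ is an analytic diffeomorphism, $v>0$ and $P\in\E$. Thus $P\geq0$ on $\R^n$, and $f\circ\varphi=((a\circ\varphi)\sqrt{v})^2P$ is a sum of $p$ squares of meromorphic functions. Compose with $\varphi^{-1}$.
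\end{proof}

\subsection{Scope of the results}
The diffeomorphism in Theorem \ref{sets} cannot be omitted.

\begin{example}[A non-singular curve that is not entire]\label{lacunary}
The series
$$
\gamma(z):=\sum_{k\geq1}2^{-k}e^{-2^k}\cos(2^kz)
$$
is continuous on the strip $\{|\im z|\leq1\}$ and holomorphic in its interior. By Hadamard's gap theorem it extends across no boundary point. Suppose a non-zero entire function $P$ vanishes on the graph $X\subset\R^2$ of $\gamma|_\R$. Then $P(z,\gamma(z))=0$ on the closed strip. By the Weierstrass preparation theorem, near a boundary point $\gamma$ is a root of a monic polynomial with holomorphic coefficients. Hence it extends across all but finitely many nearby boundary points, which is a contradiction. Thus $X$ is not entire.
\end{example}

\begin{remarks}
(i) Entire sets are $C$-analytic, so Theorem \ref{sets} characterizes the $C$-analytic subsets of $\R^n$. By Whitney's example \cite{w2}, entire functions cannot be replaced by polynomials, even locally.

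(ii) Two refinements are not decided here. The hypothesis of bounded multiplicities in Theorem \ref{ideals} serves only to make the system in Lemma \ref{tougeron} finite, and we do not know if it is necessary. Nor do we know if one can take $B=1$ in Theorem \ref{maps}. In our proof this denominator comes from the non-real points at which $F|_\Sigma$ fails to be an embedding.
\end{remarks}

\end{document}
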